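\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\pb}{\mathbf p}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}

\begin{document}

\begin{center}
{\Large\bf Notes on the shortest KP/BKP bilinear relations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Orlov expressed a character $\chi_\lambda$ of the symmetric group, on classes with odd cycles, as a bilinear form in characters of the Sergeev group. We give a relation valid on every class. It contains $2^d$ pairs of characters in place of at least $4^d$, where $d$ is read off from the Frobenius coordinates of $\lambda$, and we prove that $2^d$ is the least possible number for every $\lambda$. If the coordinates are well spaced, $2^d$ remains the minimum even on odd classes alone. Skew functions and tau functions are also treated. If arbitrary polynomials are admitted as factors, self-dual codes reduce the number of terms to $O(2^{0.89d})$.
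\end{abstract}

\tableofcontents

\section{Introduction}

The aim of these notes is to extend the bilinear relations of Orlov \cite{O1} and to find their shortest form. Those relations continue the works \cite{BHH,HO1,HO2}. They express a character $\chi_\lambda(\Delta)$, or a generalized Schur function, as a sum over $4^{r-s}$ polarizations of $\lambda$. They require that all cycles of $\Delta$ be odd, or that the even power sums vanish. The numbers $r$, $s$ and $d\le r-s$ are defined below.

Two improvements are already known. First, shorter sums exist when the even power sums vanish. Brill's formula for a minor of a skew-symmetric matrix \cite{Br,CVW} has the shape of our formula (\ref{main}). Shigechi \cite[Section 5]{Sh} expanded ordinary and skew Schur functions of odd power sums in products of two $Q$-functions, with coefficients $\pm1$ up to a common factor. We therefore claim no novelty for the short expansions when the even power sums vanish.

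Second, Orlov \cite{O2} admitted even power sums by writing $p_k=\sum_{i\le N}(x_i^k-(-y_i)^k)$. This costs a further sum, with rational coefficients, over up to $4^N$ splittings of the variables. The relation for characters is stated there for odd cycles only. We know of no earlier lower bound for the length of any of these expansions.

The rest of this section is a review, and Section \ref{lemmas} contains two lemmas. The new results are as follows.
\begin{itemize}
\item Sections \ref{characters} and \ref{skew} give relations for all cycle types and all power sums. The even power sums enter through one explicit Hirota operator, which does not depend on $\lambda$.
\item Section \ref{least} shows that $2^d$ terms are necessary. For all power sums, and for relations between generalized Schur functions, this holds for every $\lambda$ (Theorem \ref{all}). For a single character on odd classes, where many more identities are available, it holds under a spacing condition (Theorem \ref{odd}). This is the hardest result here.
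\item Section \ref{codes} goes exponentially below $2^d$ by using linear combinations of $Q$-functions as factors.
\end{itemize}

\begin{remark}\small
We write $\pb=(p_1,p_2,\dots)$, $\pb'=(p_1,0,p_3,0,\dots)$, $\Gamma=\mathbb C[p_1,p_3,\dots]$ and $\partial_k=k\,\partial/\partial p_k$. Our $Q_\nu\in\Gamma$ is the function of \cite{Mac} with $p_k$ replaced by $p_k/2$. The characters of the symmetric and Sergeev groups, normalized as in \cite{O1}, are
\[
\chi_\lambda(\Delta)=\partial_\Delta s_\lambda\big|_{\pb=0},\qquad
\chi^{\rm B}_\nu(\Delta)=2^{-\ell(\nu)}\partial_\Delta Q_\nu\big|_{\pb=0},\qquad
\partial_\Delta=\prod_i\partial_{\Delta_i}.
\]
\end{remark}

\paragraph{Partitions.}
We regard strict partitions as sets. A zero part is ignored in the label of a function or vector, and in the length $\ell$. Let $\lambda=(\alpha|\beta)$ have Frobenius rank $r$, and put $I(\beta)=\{\beta_1+1,\dots,\beta_r+1\}$. Define
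\[
S=\alpha\cap I(\beta),\quad A=\alpha\setminus(S\cup\{0\}),\quad B=I(\beta)\setminus S,\quad s=\#S,\quad d=\#A .
\]
Thus $\#B=r-s$ equals $d$ or $d+1$. For a set $K$ of positive integers put
\[
\sgn(K)=\prod_{k\in K}(-1)^{\#\{a\in\alpha:\ a<k\}+\#\{b\in I(\beta):\ b<k\}} ,
\]
where a zero part of $\alpha$ is counted.

\paragraph{Charged and neutral fermions.}
Let $\psi_j,\psi_j^\dag$ be the charged fermions acting on $\FF=\bigoplus\FF_n$, with $[\psi_i,\psi^\dag_j]_+=\delta_{ij}$ and $\psi_{-j}|0\rangle=\psi^\dag_{j-1}|0\rangle=0$ for $j>0$. Put $|1\rangle=\psi_0|0\rangle$ and
\[
\bar\psi_j=(-1)^j\psi^\dag_{-j},\qquad \xi_j=\psi_j+\bar\psi_j,\qquad \eta_j=\psi_j-\bar\psi_j .
\]
The neutral fermions of \cite{O1} are $\phi^+_j=\xi_j/\sqrt2$ and $\phi^-_j=\sqrt{-1}\,\eta_j/\sqrt2$. We have
\[
[\xi_i,\xi_j]_+=-[\eta_i,\eta_j]_+=2[\psi_i,\bar\psi_j]_+=2(-1)^j\delta_{i+j,0},\qquad [\xi_i,\eta_j]_+=0 .
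\]
The standard basis of $\FF_0$ is
\begin{equation}\label{word}
|\lambda\rangle=\bar\psi_{\beta_1+1}\cdots\bar\psi_{\beta_r+1}\,\psi_{\alpha_r}\cdots\psi_{\alpha_1}|0\rangle .
\end{equation}
The sum $\FF^{\rm ev}$ of the sectors of even charge has the basis
\begin{equation}\label{pair}
|\mu,\nu\rangle=(-1)^{k\delta}\,\xi_{\mu_1}\cdots\xi_{\mu_m}\,\eta_{\nu_k}\cdots\eta_{\nu_1}|\delta\rangle .
\end{equation}
Here $\mu,\nu$ are strict partitions of lengths $m,k$, and $\delta\in\{0,1\}$ is the parity of $m+k$. In the notation of \cite{O1} this is $\Phi^+_{\hat\mu}\Phi^-_{\hat\nu}|0\rangle$. We denote the projection onto $\FF_0$ by $\pi$.

We use the bilinear form for which $|0\rangle$ has norm one and $\psi_j^\dag$ is the transpose of $\psi_j$. The vectors (\ref{word}) are orthonormal. The vectors (\ref{pair}) are orthogonal, with squared norms $2^{m+k}$.

\paragraph{Bosonization.}
Put
\[
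J_n=\sum_{i+j=-n}(-1)^j\psi_i\bar\psi_j\quad(n\ne0),\qquad
\gamma(\pb)=e^{\sum_{n>0}p_nJ_n/n}.
\]
Then $s_\lambda(\pb)=\langle0|\gamma(\pb)|\lambda\rangle$, see \cite{JM}. For odd $n$ one has $J_n=J_n^++J_n^-$, where
\[
J^+_n=\tfrac14\sum_{i+j=-n}(-1)^j\xi_i\xi_j,\qquad J^-_n=-\tfrac14\sum_{i+j=-n}(-1)^j\eta_i\eta_j .
\]
These satisfy $[J_n^+,\xi_j]=\xi_{j-n}$ and $[J^-_n,\eta_j]=\eta_{j-n}$.

The boson--fermion correspondence of type B \cite{DJKM,You} identifies $\FF^{\rm ev}$ with $\Gamma\otimes\Gamma$ by $|\mu,\nu\rangle=Q_\mu(\pb^+)Q_\nu(\pb^-)$. Even expressions in the $\xi_j$ act on the first factor, and those in the $\eta_j$ on the second. For odd $k>0$ one has $J_k^\pm=\partial_k^\pm$ and $J^\pm_{-k}=p_k^\pm/2$. The covector $\langle0|$ is evaluation at $\pb^\pm=0$.

\section{Two key lemmas}\label{lemmas}

The sum over all polarizations in \cite{O1} reproduces $|\lambda\rangle$ exactly. Vectors of nonzero charge do not contribute to the expectation values, so less is needed.

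\begin{lemma}\label{short}
Put
\begin{align*}
v_\lambda&=2^{-\ell(\alpha)}\sum_{K\subset A}\sgn(K)\,|I(\beta)\cup K,\ \alpha\setminus K\rangle,\\
u_\lambda&=2^{-r}\sum_{L\subset B}(-1)^{\#L}\sgn(L)\,|I(\beta)\setminus L,\ \alpha\cup L\rangle .
\end{align*}
Then $v_\lambda-|\lambda\rangle\in\bigoplus_{n>0}\FF_n$ and $u_\lambda-|\lambda\rangle\in\bigoplus_{n<0}\FF_n$.
\end{lemma}

\begin{proof}
In (\ref{word}) replace each $\bar\psi_b$ by $\xi_b$. This adds only vectors of positive charge. Then substitute $\psi_a=(\xi_a+\eta_a)/2$ for $a>0$ and expand. Let $K$ be the set of $a$ for which $\xi_a$ is chosen. The term vanishes unless $K\subset A$. To reach the order (\ref{pair}), each $\xi_k$ with $k\in K$ must pass all factors with a smaller positive index. If $0\notin\alpha$, this gives $\sgn(K)$.

If $0\in\alpha$, moving $\psi_0$ to the vacuum gives $(-1)^{r-1}$, and the sign in (\ref{pair}) is $(-1)^{r-1-\#K}$. Their product is the contribution of the zero part to $\sgn(K)$.

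For $u_\lambda$, replace each $\psi_a$ with $a>0$ by $\eta_a$ and expand $\bar\psi_b=(\xi_b-\eta_b)/2$. Each chosen $\eta_b$ again passes all factors with a smaller positive index, and a zero part contributes $(-1)^{\#L}$ as before.
\end{proof}

Let $E=(E_1,\dots,E_l)$ be a partition with even parts. In variables $y_k,\bar y_k$ ($k>0$ odd) define
\begin{equation}\label{W}
W_E(y,\bar y)=\Big(-\frac12\Big)^{l}\,[z_1^{E_1}\cdots z_l^{E_l}]\;
\prod_{i<j}\Big(\frac{1-z_i/z_j}{1+z_i/z_j}\Big)^2
\prod_{i}e^{\sum_{k}\frac2k(z_i^ky_k-z_i^{-k}\bar y_k)} .
\end{equation}
The bracket denotes a coefficient, and the fractions are expanded in powers of $z_i/z_j$. The polynomial $W_E(y)=W_E(y,0)$ is homogeneous of weight $|E|$. For instance, $W_\emptyset=1$ and
\[
W_{(2)}=-y_1^2,\qquad W_{(4)}=-\tfrac13y_1^4-\tfrac23y_1y_3,\qquad W_{(2,2)}=-\tfrac13y_1^4+\tfrac43y_1y_3 .
\]
Let $D_k=\partial_k^+-\partial_k^-$ be the Hirota derivatives. For $f_1,f_2\in\Gamma$ put
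\begin{equation}\label{star}
(f_1\star f_2)(\pb)=\sum_{E}\frac{\pb_E}{z_E}\,W_E(D)\,f_1(\pb^+)f_2(\pb^-)\Big|_{\pb^+=\pb^-=\pb'} .
\end{equation}
Here $\pb_E=\prod p_{E_i}$, and $z_E$ is the order of the centralizer of a permutation of type $E$. The sum is finite. At $\pb=\pb'$ the operation $\star$ is the ordinary product.

\begin{lemma}\label{even}
The operator $J_E=J_{E_1}\cdots J_{E_l}$ is obtained from $W_E(y,\bar y)$ by substituting $y_k=J_k^+-J_k^-$ and $\bar y_k=J^+_{-k}-J^-_{-k}$, with the $\bar y_k$ on the left. Consequently
\begin{equation}\label{vev}
\langle0|\gamma(\pb)\,(f_1\otimes f_2)=f_1\star f_2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $X(z)=\sum_{i,j}(-1)^i\xi_{-i}\eta_{-j}z^{i+j}$. For even $n>0$ the terms $\xi\xi$ and $\eta\eta$ in $J_n$ cancel, and $J_n=-\frac12[z^n]X(z)$. For every odd $k\in\mathbb Z$ we have $[J^\pm_k,X(z)]=\mp z^{-k}X(z)$. Also $\langle0|X(z)|0\rangle=\langle0|\xi_0\eta_0|0\rangle=1$. These relations determine all matrix elements of $X(z)$ on $\Gamma\otimes\Gamma$. Hence
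\[
X(z)=e^{-\sum_k\frac2kz^{-k}\bar y_k}\;e^{\sum_k\frac2kz^ky_k},
\]
which is the vertex operator of Lepowsky and Wilson \cite{LW}.

Since $[y_k,\bar y_m]=k\delta_{km}$, normal ordering of $X(z_1)\cdots X(z_l)$ produces the factors $\exp(-4\sum_{k\ \rm odd}(z_i/z_j)^k/k)$ for $i<j$. These are the squared fractions in (\ref{W}).

Finally, $\gamma(\pb)=\sum_E\pb_Ez_E^{-1}J_E\,\gamma(\pb')$. The operator $\gamma(\pb')$ shifts both $\pb^\pm$ by $\pb'$, and $\langle0|\bar y_k=0$. This gives (\ref{vev}).
\end{proof}

\section{Relation between characters on arbitrary cycle classes}\label{characters}

Write a partition $\Delta$ as $O\cup E$, where $O$ holds the odd parts and $E$ the even parts. Define rational numbers, indexed by partitions $\Delta^\pm$ with odd parts, by
\[
W_E(y^+-y^-)\prod_{i}(y^+_{O_i}+y^-_{O_i})=\sum_{\Delta^+,\Delta^-}c_\Delta^{\Delta^+,\Delta^-}\,y^+_{\Delta^+}\,y^-_{\Delta^-} .
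\]

\begin{theorem}\label{char}
For every partition $\lambda=(\alpha|\beta)$ and all $\pb$,
\begin{equation}\label{main}
s_\lambda(\pb)=2^{-\ell(\alpha)}\sum_{K\subset A}\sgn(K)\;Q_{I(\beta)\cup K}\star Q_{\alpha\setminus K}.
\end{equation}
For every cycle type $\Delta$ with $|\Delta|=|\lambda|$,
\[
\chi_\lambda(\Delta)=2^r\sum_{K\subset A}\sgn(K)\sum_{\Delta^+,\Delta^-}c_\Delta^{\Delta^+,\Delta^-}\,
\chi^{\rm B}_{I(\beta)\cup K}(\Delta^+)\,\chi^{\rm B}_{\alpha\setminus K}(\Delta^-).
\]
\end{theorem}

\begin{proof}
Since $\gamma(\pb)$ preserves charge, Lemma \ref{short} gives $s_\lambda=\langle0|\gamma(\pb)v_\lambda$. Now (\ref{vev}) gives (\ref{main}). Apply $\partial_\Delta$ at $\pb=0$. The derivative $\partial_E$ selects one term of (\ref{star}), and each odd $\partial_k$ acts as $\partial_k^++\partial_k^-$. The two strict partitions have total length $r+\ell(\alpha)$, which accounts for the factor $2^r$.
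\end{proof}

For $E=\emptyset$ the inner sum distributes the cycles of $\Delta$ between the two factors, as in \cite[Theorem 3.1]{O1}.

\begin{example}\small
For $\lambda=(2,2)$ the set $A$ is empty, so $s_\lambda=\frac12Q_{(2,1)}\star Q_{(1)}$. Here $Q_{(2,1)}=\frac16p_1^3-\frac23p_3$ and $Q_{(1)}=p_1$. On this pair $W_{(2)},W_{(4)},W_{(2,2)}$ take the values $0,0,4$. We recover $s_{(2,2)}=\frac1{12}p_1^4-\frac13p_1p_3+\frac14p_2^2$.
\end{example}

\section{Relation between generalized skew polynomials for all power sums}\label{skew}

Let $h^\pm=\exp\sum C_{ij}\phi_i^\pm\phi_j^\pm$, where $C$ is skew-symmetric with finitely many nonzero entries. Both act on their copies of $\Gamma$ by the same operator $h$. Their product
\[
g=h^+h^-=\exp\sum C_{ij}(\psi_i\bar\psi_j+\bar\psi_i\psi_j)
\]
preserves charge. Using the form $\langle Q_\theta,Q_\nu\rangle=2^{\ell(\nu)}\delta_{\theta\nu}$ on $\Gamma$, put
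\[
s_{\lambda/\tilde\lambda}(\pb|g)=\langle\tilde\lambda|\gamma(\pb)g|\lambda\rangle,\qquad
Q_{\nu/\theta}(\pb,\bar\pb|h)=\big\langle Q_\theta,\ e^{\sum\bar p_kJ^+_{-k}/k}e^{\sum p_kJ^+_k/k}\,hQ_\nu\big\rangle ,
\]
with $k>0$ odd. At $\bar\pb=0$ these are the generalized skew polynomials of \cite{O1}. For functions of $\pb$ and $\bar\pb$, define $\star$ by (\ref{star}) with $W_E(D,\bar D)$ in place of $W_E(D)$. The Hirota derivatives $\bar D_k$ refer to $\bar\pb$ and are taken at $\bar\pb^\pm=0$. A tilde marks the data of $\tilde\lambda=(\tilde\alpha|\tilde\beta)$.

\begin{theorem}
For all $\pb$,
\[
s_{\lambda/\tilde\lambda}(\pb|g)=\sum_{K\subset A,\ L\subset\tilde B}
\frac{(-1)^{\#L}\sgn(K)\,\widetilde{\sgn}(L)}{2^{\ell(\alpha)+\tilde r}}\;
Q_{(I(\beta)\cup K)/(I(\tilde\beta)\setminus L)}\star Q_{(\alpha\setminus K)/(\tilde\alpha\cup L)} .
\]
\end{theorem}

\begin{proof}
By Lemma \ref{short}, the only charge common to $u_{\tilde\lambda}$ and $\gamma(\pb)gv_\lambda$ is zero. Their scalar product is therefore the left side. Expand $u_{\tilde\lambda}$ and $v_\lambda$, and write $\gamma(\pb)=\sum\pb_Ez_E^{-1}J_E\gamma(\pb')$. The scalar product on $\Gamma\otimes\Gamma$ factorizes. In a product of two skew functions, $D_k$ inserts $J_k^+-J_k^-$, and $\bar D_k$ inserts $J^+_{-k}-J^-_{-k}$ to the left of it. Lemma \ref{even} now gives the right side.
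\end{proof}

The number of pairs $(K,L)$ is at most the square root of the number of terms in \cite[Theorems 4.1, 4.2]{O1}. The choice $h=1$, $\pb=(1,0,0,\dots)$ shortens the relation between shifted functions in \cite{O1} to the same extent. The choice $\lambda=\tilde\lambda=\emptyset$ extends the formula $\tau(\pb')=(\tau^{\rm B})^2$ of \cite{DJKM} to all KP times.

\begin{corollary}
The tau functions $\tau(\pb)=\langle0|\gamma(\pb)g|0\rangle$ and $\tau^{\rm B}=h\cdot1$ satisfy $\tau=\tau^{\rm B}\star\tau^{\rm B}$.
\end{corollary}

\section{On the least number of terms}\label{least}

\subsection{All power sums, or all $h$}

\begin{theorem}\label{all}
Fix $\lambda$ and a finite sum $v=\sum c_{\mu\nu}|\mu,\nu\rangle$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\pi v=|\lambda\rangle$;
\item[(b)] $s_\lambda(\pb)=\sum c_{\mu\nu}\,Q_\mu\star Q_\nu$;
\item[(c)] $s_\lambda(\pb'|g)=\sum c_{\mu\nu}\,(hQ_\mu)(hQ_\nu)$ for all $h$ that fix the vacuum.
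\end{enumerate}
The least number of nonzero coefficients in such a relation is exactly $2^d$.
\end{theorem}

\begin{proof}
By (\ref{vev}), (a) is equivalent to (b). It implies (c) because $g$ preserves charge.

Assume (c) and put $\pb=0$. Let $\mathfrak n$ be the Lie algebra spanned by $\psi_i\bar\psi_j+\bar\psi_i\psi_j$ with $i<j\le0$. Then $\langle0|e^x$ annihilates $v-|\lambda\rangle$ for every $x\in\mathfrak n$. The powers of such $x$ span the enveloping algebra. The transpose of $\mathfrak n$ contains $Y_j=\psi_j\bar\psi_0+\bar\psi_j\psi_0$ for $j>0$. So $v-|\lambda\rangle$ is orthogonal to all vectors $Y_{j_1}\cdots Y_{j_m}|0\rangle$. The $Y_j$ commute with fermions of positive index, and $Y_j|0\rangle=\bar\psi_j|1\rangle$, $Y_j|1\rangle=\psi_j|0\rangle$. Hence these vectors include all vectors (\ref{word}) up to sign, and (a) follows.

The vector $v_\lambda$ has $2^d$ terms. For the lower bound write $A=\{a_1,\dots,a_d\}$ and choose distinct $b_1,\dots,b_d\in B$. For $T\subset\{1,\dots,d\}$ let $|T\rangle$ be (\ref{word}) with $\psi_{a_i}$ changed to $\bar\psi_{a_i}$, and $\bar\psi_{b_i}$ to $\psi_{b_i}$, for each $i\in T$. Up to sign these are distinct basis vectors of $\FF_0$.

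If $\langle T|\mu,\nu\rangle\ne0$ for some $T$, then each $a_i$ and each $b_i$ occurs in exactly one of $\mu,\nu$. Expanding (\ref{pair}) then gives, for all $T$,
\[
\langle T|\mu,\nu\rangle=\langle\lambda|\mu,\nu\rangle\prod_{i\in T}(-1)^{\#(\{a_i,b_i\}\cap\nu)} .
\]
As a function of $T$, this is a multiple of one character of $(\mathbb Z/2)^d$. By (a), $T\mapsto\langle T|v\rangle$ is the delta function at the empty set. Its Fourier expansion contains all $2^d$ characters.
\end{proof}

\subsection{One character on odd classes}

Let $\rho(\lambda)$ be the least number of nonzero terms in a relation
\begin{equation}\label{rel}
s_\lambda(\pb')=\sum c_{\mu\nu}\,Q_\mu Q_\nu ,
\end{equation}
with arbitrary strict partitions and complex coefficients. Equivalently, $\rho(\lambda)$ is the least number of pairs of Sergeev characters in a relation of the form \cite[Theorem 3.1]{O1}. By (\ref{main}), $\rho(\lambda)\le2^d$.

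Equality can fail. If $\lambda$ is the transpose of the double of a strict partition $\mu$, then $s_\lambda(\pb')=2^{-r}Q_\mu^2$, although $d$ may equal $r$. Here the elements of $\alpha$ lie close to those of $I(\beta)$.

\begin{theorem}\label{odd}
Let $r\ge1$. Let $G$ be the smallest of $\alpha_r$, $\beta_r+1$ and the distances between distinct elements of $\alpha\cup I(\beta)$.
\begin{enumerate}
\item[(a)] If $G\ge12000\,r^3$, then $\rho(\lambda)=2^d$.
\item[(b)] If $G\ge24000\,r^2$, then $\rho(\lambda)\ge2^{d-r/2}$.
\end{enumerate}
\end{theorem}

For the proof we construct $2^d$ linear maps, depending on random parameters. None of them vanishes on $s_\lambda(\pb')$, while on average few of them are nonzero on any one product $Q_\mu Q_\nu$.

Since $0\notin\alpha$, we can write $\alpha=\{a_1,\dots,a_r\}$ and $I(\beta)=\{b_1,\dots,b_r\}$ with $a_i=b_i$ for $i>d$. Put $w=12r$, and fix an integer $M>2r$ such that
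\begin{equation}\label{gap}
G\ge2(M+1)w .
\end{equation}

\paragraph{Step I. The linear maps.}
Evaluate elements of $\Gamma$ at $p_k=2\sum_{j=1}^Nz_j^k$, and put $V=\prod_{j<k}(z_j-z_k)$. Formula \cite[III (2.2)]{Mac} at $t=-1$ gives
\begin{equation}\label{schur}
VQ_\mu=2^{\ell(\mu)}\sum_{\iota}\pm\prod_{m\in\mu}z_{\iota(m)}^{\,m}\prod_{j<k}(z_j\pm z_k).
\end{equation}
The sum is over injections $\iota$ from the parts of $\mu$ to the variables. We say that $\mu$ \emph{loads} the variables in the image. The factor for a pair of variables is their sum if $\mu$ loads at least one of them, and their difference otherwise.

Thus $V^2Q_\mu Q_\nu$ is a sum of terms $T$, one for each pair of injections. Each $T$ is $V^2$ times a product of summands of the two symmetrizations in \cite[III (2.2)]{Mac}. So permutations of the variables permute the terms $T$ without signs.

Take $\sigma\in\{\pm1\}^r$ with $\sigma_i=1$ for $i>d$. There are $2^d$ choices. As variables take $x_i,y_i$ for $1\le i\le r$, together with $u_i$ whenever $\sigma_i=1$. Thus $N\le3r$. Choose radii $R_i\in\{w,2w,\dots,Mw\}$. Let $\LL_i$ perform the following operations in turn.
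\begin{enumerate}
\item If $\sigma_i=1$, differentiate in $u_i$ and put $u_i=-y_i$.
\item Keep only the monomials whose degree in $x_i$ lies in the \emph{window} $[a_i-R_i,a_i+R_i]$, and whose degree in $y_i$ lies in the window $[b_i-R_i,b_i+R_i]$.
\item Differentiate in $y_i$ and put $y_i=\sigma_ix_i$.
\end{enumerate}
The $\LL_i$ act on disjoint sets of variables, so they commute. Define
\[
\LL_{\sigma,R}(F)=\LL_1\cdots\LL_r(V^2F),\qquad F\in\Gamma .
\]
A term $T$ \emph{survives} if $\LL_1\cdots\LL_rT\ne0$. In that case $\LL_iT\ne0$ for every $i$.

\paragraph{Step II. Surviving terms.}
Each index $i$ has two \emph{sites}. The first is the variable $x_i$. The second is $y_i$, together with $u_i$ if it is present. Suppose that the parts placed on a site by $T$ have sum $e$. After operation 1, the degree of every monomial in the variable of this site lies in $[e,e+w]$. Indeed, it lies between $e$ and $e+2(N-1)$ for a site with one variable, and between $e+1$ and $e+4N-7$ for a site with two.

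By (\ref{gap}), the interval $[0,w]$ meets no window. So a surviving term places at least one part on each site. If both $\mu$ and $\nu$ load the site $\{y_i,u_i\}$, then $(y_i+u_i)^2$ divides $T$, and operation 1 gives zero. So a surviving term places at most two parts on each site. We therefore need only consider pairs with
\[
2r\le m:=\ell(\mu)+\ell(\nu)\le4r .
\]

If $m=2r$, let $\mathcal E$ be the set of parts of $\mu$ and $\nu$. If $m>2r$, include also all sums of two of the $m$ parts. Then $\mathcal E$ contains the sum $e$ for every site of every surviving term, and $\#\mathcal E\le4r+\binom{4r}2\le10r^2$.

Call the index $i$ \emph{cut} if, for some $e\in\mathcal E$, the interval $[e,e+w]$ meets a window of index $i$ without being contained in it. For fixed $\mu,\nu$ this depends on $R_i$ alone.

\begin{lemma}\label{local}
Suppose that $T$ survives and $i$ is not cut. Then $T$ places exactly one part on $x_i$, exactly one on $y_i$, and none on $u_i$. Each of these two parts lies in its window. They come from the same partition if $\sigma_i=-1$, and from different partitions if $\sigma_i=1$.
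\end{lemma}

\begin{proof}
Since $i$ is not cut, operation 2 keeps all monomials or none. So it keeps all of them, and the sums $e$ of both sites lie in their windows. We drop the index $i$ from the variables.

Let $\sigma_i=-1$. Each partition that loads $x$ or $y$ contributes a factor $x+y$. Operation 3 annihilates multiples of $(x+y)^2$. So one partition loads both variables, and the other loads neither.

Let $\sigma_i=1$. Exactly one partition, say $\mu$, loads $\{y,u\}$. Operation 1 removes the factor $y+u$ and puts $u=-y$. Each partition contributes factors $(x\pm y)(x\pm u)$ in (\ref{schur}). At $u=-y$ this product is divisible by $x-y$, unless $y$ is the only one of $x,y,u$ which that partition loads. In particular, $\nu$ contributes a factor $x-y$. Operation 3 annihilates multiples of $(x-y)^2$, so $\mu$ loads only $y$. Then $\nu$ must load $x$.
\end{proof}

\paragraph{Step III. The maps do not vanish on $s_\lambda(\pb')$.}
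Apply $\LL_{\sigma,R}$ to (\ref{main}) at $\pb=\pb'$. Each product there has $2r$ parts, which are the centres of the windows. By $R_i\ge w$ and (\ref{gap}), no index is cut. By Lemma \ref{local}, a surviving term places $a_i$ on $x_i$ and $b_i$ on $y_i$, and it belongs to the single summand with $K=\{a_i:\sigma_i=-1\}$. There are $2^{r-d}$ such terms. They differ by the exchanges $x_i\leftrightarrow y_i$ for $i>d$.

Operation 2 acts on each of these terms as the identity. If $\sigma_i=-1$, the factors linking the variables of index $i$ to one another are $\pm(x_i+y_i)(x_i-y_i)$. If $\sigma_i=1$, they are
\[
\pm(x_i+u_i)(y_i+u_i)\cdot(x_i+y_i)^2(x_i-u_i)(y_i-u_i).
\]
So the derivatives remove exactly the factors that vanish after substitution. What remains is a nonzero product of linear forms in $x_1,\dots,x_r$.

For $\sigma_i=1$ write $T=(x_i+u_i)(y_i+u_i)H(x_i,y_i,u_i)$. Then $\LL_iT=-H(x_i,x_i,-x_i)$. This does not change when $x_i$ and $y_i$ are exchanged in $T$. All $2^{r-d}$ terms therefore give the same nonzero value, and $\LL_{\sigma,R}(s_\lambda(\pb'))\ne0$.

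Let $Z_{\mu\nu}(R)$ be the number of $\sigma$ for which $\LL_{\sigma,R}(Q_\mu Q_\nu)\ne0$. We have shown that any relation (\ref{rel}) satisfies
\begin{equation}\label{cover}
\sum_{c_{\mu\nu}\ne0}Z_{\mu\nu}(R)\ge2^d\qquad\text{for every }R .
\end{equation}

\paragraph{Step IV. Averaging over the radii.}
Choose the $R_i$ independently, with $R_i=jw$ having probability $\theta_j$ proportional to $\min(2^{j-1},4^r)$. Then
\begin{equation}\label{theta}
\theta_1\le4^{-r},\qquad \theta_j\le\theta_1+\sum_{k<j}\theta_k,\qquad \theta_j\le\frac1{M-2r}.
\end{equation}
By (\ref{gap}), an interval $[e,e+w]$ cannot meet windows with two different centres, whatever their radii. Fix $\mu,\nu$ for which $Z=Z_{\mu\nu}$ is not identically zero.

Suppose first that $m=2r$. A surviving term matches the parts bijectively with the sites. So for $i\le d$ exactly one part $e$ has an interval $[e,e+w]$ that can meet a window about $a_i$, and likewise for $b_i$. Let $j_iw$ be the least radius at which both intervals meet their windows. If $R_i<j_iw$, then $Z=0$. If $R_i>j_iw$, both intervals lie inside their windows. Then $i$ is not cut, and Lemma \ref{local} determines $\sigma_i$. Thus at most $0$, $2$ or $1$ values of $\sigma_i$ are possible, according as $R_i$ is less than, equal to or greater than $j_iw$. By independence and (\ref{theta}),
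\begin{equation}\label{one}
\mathbb EZ\le\prod_{i\le d}\Big(1+\theta_{j_i}-\sum_{k<j_i}\theta_k\Big)\le(1+4^{-r})^d .
\end{equation}

Now suppose that $m>2r$, and let $t$ be the number of cut indices. If $Z>0$, Lemma \ref{local} gives $m\le2(r-t)+4t$, and so $t\ge1$. The windows of each uncut index together contain at least two of the $m$ parts. Hence they contain more than two for at most $4t$ uncut indices. For every other uncut index, Lemma \ref{local} determines $\sigma_i$. Therefore $Z\le2^{5t}$ when $t\ge1$, and in all cases $Z\le33^t-1$.

The interval $[e,e+w]$ cuts a window with centre $c$ only if the radius lies in $[e-c,e-c+w)$ or in $[c-e-w,c-e)$. These two ranges together contain at most one positive multiple of $w$. So each $e\in\mathcal E$ cuts at most one index, for at most one radius. If $q_i$ is the probability that $i$ is cut, then $\sum q_i\le10r^2/(M-2r)$. By independence,
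\begin{equation}\label{two}
\mathbb EZ\le\prod_i(1+32q_i)-1\le\exp\Big(\frac{320r^2}{M-2r}\Big)-1 .
\end{equation}

For (a) take $M=472r^2$, which satisfies (\ref{gap}). Since $320/470<\log2$, the bound (\ref{two}) is less than $1$. The bound (\ref{one}) is at most $\exp(2^{-d})$. Averaging (\ref{cover}) gives
\[
\rho(\lambda)\ge2^d\exp(-2^{-d})>2^d-1 .
\]
For (b) take $M=926r$, which satisfies (\ref{gap}) in that case. Since $320/924<\frac12\log2$, both bounds are at most $2^{r/2}$. Theorem \ref{odd} is proved.\hfill$\square$

\begin{corollary}
Among the partitions of $n$ with Frobenius rank $r$, the proportion with $\rho(\lambda)=2^r$ is $1-O(r^6/n)$. Moreover, there is $c>0$ such that every large $n$ has a partition with $\rho(\lambda)\ge\exp(cn^{1/4})$.
\end{corollary}

\begin{proof}
Each partition gives $r!^2$ ordered tuples $(a_1,\dots,a_r,b_1,\dots,b_r)$ of nonnegative integers with sum $n$. There are $\binom{n+2r-1}{2r-1}$ such tuples in all. Put $G_0=12000r^3$ and $k=r(2r+1)G_0$. We may assume $k\le n$.

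In a nonnegative tuple with sum $n-k$, add $jG_0$ to the $j$-th smallest entry, breaking ties by position. This map is injective, and its values give partitions with $d=r$ and $G\ge G_0$. The proportion is therefore at least
\[
\binom{n-k+2r-1}{2r-1}\Big/\binom{n+2r-1}{2r-1}\ge1-\frac{2rk}n .
\]

For the second statement take $r=\lfloor(n/72000)^{1/4}\rfloor$ and $G_0=24000r^2$. Use the coordinates $G_0,2G_0,\dots,2rG_0$, and increase the largest to make the sum $n$. Part (b) gives $\rho(\lambda)\ge2^{r/2}$.
\end{proof}

\section{A remark on arbitrary factors and self-dual codes}\label{codes}

The lower bounds above concern factors which are single $Q$-functions. With linear combinations as factors, the exponent can be lowered. The projector used below is that of a Majorana fermion code \cite{BTL}.

\begin{theorem}
There is an absolute constant $C_0$ with the following property. For every $\lambda$ there are at most $C_0\,2^{0.89d}$ pairs $f_j,f_j'\in\Gamma$ such that, for all $h$ and all $\pb$,
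\[
s_\lambda(\pb|g)=\sum_j(hf_j)\star(hf'_j).
\]
\end{theorem}

\begin{proof}
By (\ref{vev}) it suffices to find a short sum $\sum f_j\otimes f_j'$ whose projection to $\FF_0$ is $|\lambda\rangle$. Let $\mathcal C\subset\mathbb F_2^{2m}$, with $1\le m\le d$, be a self-dual code whose nonzero words have weight greater than $2t$. Choose $A'\subset A$ and $B'\subset B$ with $m$ and $t$ elements respectively.

Let $v$ be (\ref{word}) with $\bar\psi_b$ replaced by $\xi_b$ for $b\in B'$. Then $\pi v=|\lambda\rangle$, and the charges in $v$ are at most $2t$. Since $\bar\psi_a\psi_a=\frac12\xi_a\eta_a$ for $a>0$, we have $v\in H\otimes\Gamma$, where
\[
H=\operatorname{span}\{Q_\mu:\ S\cup B'\subset\mu\subset S\cup A\cup B\},\qquad \dim H=2^{d+\#B-t}.
\]

In the span of the $\xi_{\pm a}$, $a\in A'$, choose a basis $e_1,\dots,e_{2m}$ with $[e_i,e_j]_+=2\delta_{ij}$. Write $e_i=e_i'+e_i''$, where $e'_i$ is the part in $\psi$ and $e''_i$ is the part in $\bar\psi$. Then $[e_i',e_j'']_+=\delta_{ij}$. Also $e'_iv=0$, because $\psi_{\pm a}v=0$ for $a\in A$. For a word $c$ let $e_c$ be the ordered product of the $e_i$ over its support. It follows that $e_cv=e''_cv$. For $0\ne c\in\mathcal C$ this vector has only negative charges.

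Since $\mathcal C$ is self-dual, the $e_c$ with $c\in\mathcal C$ are even and commute. Take a basis $c_1,\dots,c_m$ of $\mathcal C$ and scalars $\kappa_j$ with $(\kappa_je_{c_j})^2=1$. Put $P=\prod_j(1+\kappa_je_{c_j})$. This is $1$ plus a combination of the $e_c$ with $0\ne c\in\mathcal C$. Hence $\pi Pv=|\lambda\rangle$.

The operator $2^{-m}P$ acts on the first factor, preserves $H$, and is idempotent. Each $e_c$ with $0\ne c\in\mathcal C$ has trace zero on $H$. Indeed, for $i$ in the support of $c$ it anticommutes with $e_i\xi_0$, which is invertible on $H$. So $\dim PH=2^{-m}\dim H$. The vector $Pv\in PH\otimes\Gamma$ is therefore a sum of at most $2^{d-m+\#B-t}$ pure tensors.

By \cite{MST}, self-dual codes meet the Gilbert--Varshamov bound. In particular, for all large $m$ divisible by $4$ there is one of length $2m$ with minimum weight greater than $0.11\cdot2m$. Take $m=4\lfloor d/4\rfloor$ and $t=\lfloor0.11m\rfloor$. Then $d-m+\#B-t\le0.89d+6$. Bounded values of $d$ are covered by $v_\lambda$.
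\end{proof}

Two questions remain open here. We have not found the least number of terms with arbitrary factors, and we have not determined $\rho(\lambda)$ for partitions with closely spaced Frobenius coordinates.

\end{document}
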